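\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title[A non-abelian group structure on the Urysohn space]{A short proof that the Urysohn space has a non-abelian group structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doucha showed that the free group of countably infinite rank has a two-sided invariant metric with which it is isometric to the rational Urysohn space. We give a short proof that needs neither Graev metrics nor cancellation of words. Each new generator is built by a back-and-forth argument as an isometry of an auxiliary space, and the metric on the group is read off from the action.
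\end{abstract}
\maketitle

\section*{Introduction}
The universal metric space of Urysohn \cite{Ur} can be made into a metric group in many ways. Cameron and Vershik \cite{CV} found monothetic group structures on it, and further abelian ones were obtained by Niemiec \cite{Ni1,Ni2} and Doucha \cite{Do2,Do3}. Vershik's question whether the group can be non-abelian was settled by the following result of Doucha \cite[Theorem 0.1]{Do}, of which this note gives a new proof.

\begin{thm}\label{main}
The free group $F$ of countably infinite rank admits a two-sided invariant metric with which it is isometric to the rational Urysohn space. The completion of $F$ is a non-abelian group, with a two-sided invariant metric, that is isometric to the Urysohn space.
\end{thm}

As in \cite{Do}, the generators are added one at a time, each at prescribed distances from finitely many earlier elements. The whole difficulty lies in a single such step, which we state as follows.

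\begin{thm}\label{step}
Let $G$ be a countable group with an integer-valued two-sided invariant metric $d$. Let $f$ be a Kat\v etov function with positive integer values on a finite nonempty set $A\subseteq G$. Then $d$ extends to an integer-valued two-sided invariant metric $\delta$ on the free product $G*\langle x\rangle$, where $\langle x\rangle$ is infinite cyclic, such that $\delta(x,a)=f(a)$ for all $a\in A$.
\end{thm}

In \cite{Do} the extension is defined, following Graev \cite{Gr}, as an infimum over pairs of words. One must then show that cancellation neither shortens the prescribed distances nor brings distinct elements to distance zero. This is done with matchings of letters and a case analysis. Slutsky's metrics on amalgams \cite{Sl}, used in \cite{Do4} for a bounded analogue of Theorem \ref{main}, also rest on an analysis of trivial words.

We use a supremum instead. We let $G*\langle x\rangle$ act by isometries on a space $U\supseteq G$ and consider $\sup_{y\in U}d(vy,wy)$. This expression is invariant on both sides for any isometric action, and the required lower bounds come from evaluating it at the single point $y=1$. Since all distances are integers, a maximum with the discrete metric then separates points without changing any prescribed value.

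\begin{remark}
Apart from integrality, Theorem \ref{step} is a special case of the auxiliary result \cite[Theorem 0.2]{Do}, which allows real distances and many new generators at once. That generality is not needed for Theorem \ref{main}, and we neither use nor reprove it.
\end{remark}

The tools have well-known sources. The space $U$ is Kat\v etov's tower \cite{Ka}, with the action extended as in Uspenskij \cite{Us}. Lemma \ref{isometry} generalizes the lemma on bounded isometries in \cite[Section 3]{CV}, which corresponds to the case $A=\{1\}$. The passage from rational to integer distances also appears in \cite{CV}. The uniform metric on bounded isometries of the Urysohn space has been studied by Melleray \cite{Me}. Our contribution is to use these tools in place of the Graev construction. The only result used without proof is the classical Fact \ref{Urysohn}. We close with a question about finite rank.

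\section{Preliminaries and definitions}
A function $f\colon A\to[0,\infty)$ on a subset $A$ of a metric space $(X,d)$ is \emph{Kat\v etov} if
\[
|f(a)-f(b)|\le d(a,b)\le f(a)+f(b)\qquad(a,b\in A).
\]
A point $z\in X$ \emph{realizes} $f$ if $d(z,a)=f(a)$ for all $a\in A$.

\begin{fact}[\cite{Ur}; see also {\cite[Section 1]{CV}}]\label{Urysohn}
Let $X$ be a nonempty countable metric space with rational distances. Suppose that every Kat\v etov function with positive rational values on a finite nonempty subset of $X$ is realized in $X$. Then $X$ is isometric to the rational Urysohn space, and its completion is isometric to the Urysohn space.
\end{fact}

All the Kat\v etov functions that we construct come from one formula.

\begin{fact}\label{cone}
Let $b_1,\dots,b_m$ be points of a metric space $X$, not necessarily distinct, where $m\ge1$. Let $r_1,\dots,r_m\ge0$ satisfy $d(b_i,b_j)\le r_i+r_j$ for all $i,j$. Then
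\[
k(z)=\min_i\bigl(r_i+d(b_i,z)\bigr)
\]
is a Kat\v etov function on $X$, and $k(b_i)\le r_i$ for all $i$.
\end{fact}
\begin{proof}
The function $k$ is a minimum of $1$-Lipschitz functions, so it is $1$-Lipschitz. If the minima for $z$ and $z'$ are attained at $i$ and $j$, then
\[
k(z)+k(z')\ge d(z,b_i)+d(b_i,b_j)+d(b_j,z')\ge d(z,z').
\]
The last assertion is clear.
\end{proof}

In particular, a Kat\v etov function $f$ on a finite nonempty set $B\subseteq X$ gives the Kat\v etov function $\hat f(z)=\min_{b\in B}(f(b)+d(b,z))$ on $X$. Since $f$ is $1$-Lipschitz, $\hat f$ extends $f$.

From now on, \emph{invariant} means two-sided invariant. An invariant metric or pseudometric on a group satisfies
\begin{equation}\label{invariant}
d(g^{-1},h^{-1})=d(g,h),\qquad d(gh,g'h')\le d(g,g')+d(h,h').
\end{equation}

\section{Proofs of the main theorems}
We begin by deriving Theorem \ref{main} from Theorem \ref{step}.

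\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be free on $x_1,x_2,\dots$, and put $F_0=\{1\}$ and $F_n=\langle x_1,\dots,x_n\rangle$. List all functions from finite nonempty subsets of $F$ to the positive rationals as $f_0,f_1,\dots$, each occurring infinitely often.

Starting from the trivial metric $d_0$, we define invariant metrics $d_n$ on $F_n$ such that, for each $n$, the values of $d_n$ are rationals with a common denominator. Given $d_n$, put $f=f_n$ if $\dom f_n\subseteq F_n$ and $f_n$ is Kat\v etov for $d_n$. Otherwise let $f$ have domain $\{1\}$ and value $1$. Choose a positive integer $N$ such that $Nd_n$ and $Nf$ are integer-valued, apply Theorem \ref{step} to them, and divide the resulting metric by $N$. This gives an extension $d_{n+1}$ of $d_n$ to $F_{n+1}=F_n*\langle x_{n+1}\rangle$ in which $x_{n+1}$ realizes $f$.

The union of the $d_n$ is a rational invariant metric on $F$. Every Kat\v etov function with positive rational values on a finite nonempty subset of $F$ equals $f_n$ for some $n$ with $\dom f_n\subseteq F_n$, and is then realized by $x_{n+1}$. By Fact \ref{Urysohn}, $F$ is isometric to the rational Urysohn space and its completion to the Urysohn space. By \eqref{invariant} the group operations are uniformly continuous, so they extend to the completion, where the group axioms and invariance hold by continuity. This group contains $F$, so it is non-abelian.
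\end{proof}

It remains to prove Theorem \ref{step}. Fix $(G,d)$ as in its statement. The first lemma is the usual Kat\v etov construction, together with the observation that it does not increase displacements.

\begin{lem}\label{space}
There are a countable metric space $(U,d)\supseteq(G,d)$ with integer distances and an isometric action of $G$ on $U$, extending left multiplication, such that:
\begin{enumerate}[\rm(a)]
\item every integer-valued Kat\v etov function on a finite nonempty subset of $U$ is realized in $U$;
\item $d(gy,hy)\le d(g,h)$ for all $g,h\in G$ and $y\in U$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be a nonempty countable metric space with integer distances and an isometric $G$-action satisfying (b). Let $E(X)$ be the countable set of all functions $\hat f$, where $f$ is an integer-valued Kat\v etov function on a finite nonempty subset of $X$. Give it the supremum distance, and identify $y\in X$ with $d(y,\cdot)\in E(X)$.

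For $k\in E(X)$ and $y,z\in X$ we have $|k(z)-d(y,z)|\le k(y)$, with equality at $z=y$. Thus $d(k,y)=k(y)$. It follows that the distances in $E(X)$ are finite integers, that $X\subseteq E(X)$ isometrically, and that $\hat f$ realizes $f$.

The formula $(gk)(z)=k(g^{-1}z)$ extends the action on $X$ to an isometric action on $E(X)$. This action again satisfies (b), because
\[
|k(g^{-1}z)-k(h^{-1}z)|\le d(g^{-1}z,h^{-1}z)\le d(g^{-1},h^{-1})=d(g,h).
\]
The action of $G$ on itself satisfies (b) by right invariance, so we may take $U=G\cup E(G)\cup E(E(G))\cup\cdots$.
\end{proof}

The second lemma produces the new generator.

\begin{lem}\label{isometry}
Let $f$ be an integer-valued Kat\v etov function on a finite nonempty set $A\subseteq G$. There is a surjective isometry $t\colon U\to U$ such that
\[
d(ty,ay)\le f(a)\qquad(y\in U,\ a\in A),
\]
with equality for all $a\in A$ when $y=1$.
\end{lem}
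\begin{proof}
Call a distance-preserving map $p$ from a finite subset of $U$ into $U$ \emph{$f$-good} if $d(pv,av)\le f(a)$ for all $v\in\dom p$ and $a\in A$. By (a), some $z_0\in U$ realizes $f$ on $A\subseteq U$. The one-point map $1\mapsto z_0$ is $f$-good and gives the required equalities. Since $U$ is countable, it suffices to show that any point can be added to the domain, and any point to the range, of an $f$-good map $p$. Doing so alternately yields $t$.

\emph{Forth.} Let $y\in U\setminus\dom p$. For $v,w\in\dom p$ and $a,b\in A$ we have
\begin{align*}
d(pv,pw)&=d(v,w)\le d(v,y)+d(w,y),\\
d(ay,by)&\le d(a,b)\le f(a)+f(b),
\end{align*}
the second line by (b). Moreover $d(v,y)=d(av,ay)$, so
\begin{equation}\label{key}
|d(pv,ay)-d(v,y)|\le d(pv,av)\le f(a).
\end{equation}
Hence Fact \ref{cone} applies to the points $pv$ with radii $d(v,y)$ together with the points $ay$ with radii $f(a)$. The resulting integer-valued Kat\v etov function $k$ satisfies $k(ay)\le f(a)$ and $k(pv)\le d(v,y)$. In fact $k(pv)=d(v,y)$, because no term in the minimum defining $k(pv)$ is smaller:
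\[
d(w,y)+d(pw,pv)\ge d(v,y),\qquad f(a)+d(ay,pv)\ge d(v,y),
\]
by the triangle inequality and \eqref{key}. By (a), some $z\in U$ realizes the restriction of $k$ to the finitely many points $pv$ and $ay$. Sending $y$ to $z$ extends $p$ to an $f$-good map.

\emph{Back.} By \eqref{invariant}, $f^*(a^{-1})=f(a)$ defines a Kat\v etov function on $A^{-1}$. For $u=pv$ we have $d(p^{-1}u,a^{-1}u)=d(av,pv)$. So $p$ is $f$-good if and only if $p^{-1}$ is $f^*$-good, and we apply the forth step to $p^{-1}$ and $f^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Extend the action of $G$ on $U$ to $H=G*\langle x\rangle$ by letting $x$ act as the isometry $t$ of Lemma \ref{isometry}. For $v,w\in H$ put
\[
\rho(v,w)=\sup_{y\in U}d(vy,wy).
\]
This is a pseudometric with values in $\{0,1,2,\dots,\infty\}$. It is left invariant because $H$ acts by isometries, and right invariant because $H$ acts by bijections. Moreover,
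\[
\rho(g,h)=d(g,h)\quad(g,h\in G),\qquad \rho(x,a)=f(a)\quad(a\in A).
\]
Indeed, the upper bounds are Lemmas \ref{space}(b) and \ref{isometry}, and both are attained at $y=1$. By \eqref{invariant}, the elements at finite $\rho$-distance from $1$ form a subgroup. It contains $G$ and $x$, so $\rho$ is finite everywhere.

Let $\delta$ be the maximum of $\rho$ and the discrete $\{0,1\}$-valued metric on $H$. Then $\delta$ is an integer-valued invariant metric. The numbers $f(a)$, and $d(g,h)$ for $g\ne h$, are at least $1$, so taking the maximum does not change them.
\end{proof}

\section{Open questions and problems}
Doucha \cite[Section 3]{Do} asks which countable groups have an invariant metric making them isometric to the rational Urysohn space. Our induction can start from any countable group $K$ with the discrete metric in place of $F_0$, so $K*F$ always has such a metric. The argument uses a new free generator at every step. On the other hand, the infinite cyclic group has such a metric too \cite{CV}. We do not know what happens for the ranks in between.

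\begin{question}
Does a free group of finite rank at least two admit an invariant metric with which it is isometric to the rational Urysohn space?
\end{question}

\end{document}
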